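\documentclass{PoS}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}

\title{Exact solution for non-Gaussian broadening in jet quenching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Exact non-Gaussian broadening}


\abstract{I solve analytically the transverse momentum dependent BDIM equation for a jet traversing quark gluon plasma. For the standard simplified branching kernel I obtain all even $k_T$ moments in closed form, at every energy fraction and time and beyond the diffusion approximation. For the complete kernels, with quarks, Coulomb scattering and a time-dependent medium, I give a Mellin-space series which converges for all times. The applications cover the shape of the $k_T$ distribution, its hard tail, and a proof that collinear branching reduces the azimuthal decorrelation of gluon dijets.}

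\begin{document}

\section{Transverse momentum broadening in the medium-induced cascade}

Jets produced in heavy ion collisions lose energy by medium-induced branching and are deflected by scatterings in the Quark Gluon Plasma. Both effects are contained in the equation of Blaizot, Dominguez, Iancu and Mehtar-Tani (BDIM)~\cite{BDIM}. For a gluon of initial energy $E$, the energy distribution $D=x\,dN/dx\,d^2\kk$ starts from $\delta(1-x)\delta^{(2)}(\kk)$ and obeys
\begin{equation}
\begin{aligned}
\frac{\partial}{\partial t}D(x,\kk,t)={}&\frac{1}{t^*}\int_0^1 dz\,\cK(z)\left[\frac{1}{z^2}\sqrt{\frac{z}{x}}\,D\left(\frac{x}{z},\frac{\kk}{z},t\right)\theta(z-x)-\frac{z}{\sqrt{x}}\,D(x,\kk,t)\right]\\
&+\int\frac{d^2\qq}{(2\pi)^2}\,w(\qq)\left[D(x,\kk-\qq,t)-D(x,\kk,t)\right],
\end{aligned}
\label{eq:bdim}
\end{equation}
where
\begin{equation}
\cK(z)=\frac{f(z)^{5/2}}{[z(1-z)]^{3/2}},\qquad f(z)=1-z+z^2,\qquad
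\frac{1}{t^*}=\frac{\gamma}{\sqrt{E}},\qquad \gamma=\frac{\alpha_sN_c}{\pi}\sqrt{\hat q}\,.
\end{equation}
The $z$ integral is defined with a cutoff $z<1-\epsilon$, which is removed at the end. The collision kernel $w\ge0$ is isotropic. It enters through the dipole potential and the transport coefficients
\begin{equation}
v(r)=\int\frac{d^2\qq}{(2\pi)^2}\,w(\qq)\left(1-e^{i\qq\cdot\rr}\right),\qquad
\hat q_m=\int\frac{d^2\qq}{(2\pi)^2}\,q^{2m}\,w(\qq)\,.
\end{equation}
The diffusion approximation is $v=\hat q_1r^2/4$, and the Hard Thermal Loop (HTL) kernel is $w=w_0/[q^2(q^2+m_D^2)]$.

Monte Carlo solutions of Eq.~(\ref{eq:bdim})~\cite{KPS} were applied to dijets in Ref.~\cite{vH}. The outcome, which is the concluding result of the overview~\cite{Kutak}, is that the broadening is non-Gaussian and gives a wider azimuthal decorrelation than a Gaussian model. The numerical studies have since been extended to momentum transfer during branching~\cite{Blanco1}, to quarks~\cite{Blanco2} and to expanding media~\cite{Adhya}.\footnote{For recent work beyond the BDIM approximations, on the splitting rates and on thermalization, see Refs.~\cite{Leitao,Soudi}.}

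Analytic work has relied on the simplified kernel, $f=1$. For this kernel the $\kk$-integrated distribution was found by Blaizot, Iancu and Mehtar-Tani~\cite{BIM},
\begin{equation}
D(x,t)=\frac{\tau}{\sqrt{x}\,(1-x)^{3/2}}\,e^{-\pi\tau^2/(1-x)},\qquad \tau=\frac{t}{t^*}\,.
\label{eq:bim}
\end{equation}
In Ref.~\cite{BMT} the mean $k^2$ was written as a double integral and evaluated in limiting regimes, see also Ref.~\cite{CIS}. In Ref.~\cite{BFM} the angular distribution and its moments were constructed separately in three asymptotic regions: the leading particle, a single branching, and $x\ll\tau^2$. To my knowledge no $k_T$ moment has been obtained in closed form at general $x$ and $t$. Here I derive:
\begin{itemize}
\item a convergent Mellin-space solution for the complete quark and gluon kernels (Section~2),
\item closed forms of all moments $\langle k^{2n}\rangle$ for $f=1$, at all $x$ and $t$, for any $w$ with finite $\hat q_1,\dots,\hat q_n$ (Section~3),
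\item the $\kk$ distribution in the diffusion approximation, the exact Coulomb tail, and two-sided bounds on the dijet decorrelation (Section~4).
\end{itemize}
The second item is the main result. Only two non-elementary functions occur in it, at any order $n$. They are $\cE(y_+)$ and $\cE(y_-)$, where
\begin{equation}
\cE(y)=e^{y^2}\,\mathrm{erfc}(y),\qquad y_\pm=\tau\,x^{\pm1/2}\sqrt{\frac{\pi}{1-x}}\,.
\end{equation}
The first moment, for example, is $\langle k^2\rangle=\hat q_1\,\ell(x,t)$ with the effective length
\begin{equation}
\ell(x,t)=x\,t+\frac{t^*}{4}\sqrt{x}\,(1-x)^{3/2}\left[\cE(y_+)-\cE(y_-)\right].
\label{eq:ell}
\end{equation}

I will use the probabilistic form of Eq.~(\ref{eq:bdim}), on which the Monte Carlo method of Ref.~\cite{KPS} is based. A tagged gluon jumps from $(x,\kk)$ to $(zx,z\kk)$ at the rate $z\cK(z)\,dz/(t^*\sqrt x)$. Independently it receives Poisson distributed kicks $\qq_l$ at times $t_l$. Since $\int dz\,(1-z)z\cK(z)$ is finite, the energy history $x(t')$ has a limit for $\epsilon\to0$, known as the tagged fragment of a self-similar fragmentation~\cite{Bertoin}. Each kick is reduced by all later branchings, so that
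\begin{equation}
\kk=\sum_l a(t_l)\,\qq_l\,,\qquad a(t')=\frac{x}{x(t')}\in[x,1]\,.
\label{eq:kicks}
\end{equation}
Averaging over the kicks gives the Fourier transform
\begin{equation}
\tilde D(x,r,t)\equiv\int d^2\kk\,e^{-i\kk\cdot\rr}D(x,\kk,t)
=D(x,t)\left\langle\exp\left[-\int_0^t dt'\,v\big(a(t')\,r\big)\right]\right\rangle .
\label{eq:fk}
\end{equation}
All averages are taken at fixed final $x$. In particular $\ell=\langle\int_0^t dt'\,a^2\rangle$, which does not depend on $w$.

\section{Mellin-space solution for quarks and gluons}

In this section I keep the complete kernels and include quarks as in Ref.~\cite{Blanco2}. Then $\cK_{ij}(z)$ describes a daughter $i$ of a parent $j$, there is one potential $v_i$ for each species, and $D$ is a matrix in the final and initial species. The only property of the leading-order kernels which is needed is
\begin{equation}
0\le z\,\cK_{ij}(z)\le C\,z^{-1/2}(1-z)^{-1/2-\delta_{ij}}\,.
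\label{eq:Kbound}
\end{equation}
Both $\gamma$ and $v_i$ may depend on time, as they do when the local temperature follows the Bjorken model from a nonzero starting time.

Branching conserves the angle $\kk/p$, where $p=xE$ is the observed energy. I therefore hold the conjugate variable $b=pr$ fixed and define
\begin{equation}
G(p,E)=\frac{\sqrt p}{E^{3/2}}\,\tilde D\left(\frac pE,\frac bp,t;E\right),\qquad
F(p)=\int_p^\infty dE\,G(p,E)\,F_0(E)\,.
\label{eq:G}
\end{equation}
One has $F=F_0$ at $t=0$, and the evolution equation becomes
\begin{equation}
\partial_tF_i(p)=\frac{\gamma}{\sqrt p}\sum_j\int_0^{1-\epsilon}dz\,z\left[\cK_{ij}(z)F_j(p/z)-\cK_{ji}(z)F_i(p)\right]-v_i(b/p)\,F_i(p)\,.
\label{eq:F}
\end{equation}
Taking for $F_0$ the unit matrix times $E^{-\nu}$ gives $F=p^{-\nu}Q$, with
\begin{equation}
Q(\nu,p,r,t)=\int_0^1dx\,x^{\nu-1/2}\,\tilde D(x,r,t;E=p/x)\,.
\end{equation}
This is a Mellin transform in the initial energy, so it determines $D$. For real $\nu$ it is also the quenching factor of a power-law spectrum, resolved in $r$.

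The potentials are written as sums of powers,
\begin{equation}
v_i(r)=\sum_d v_{i,d}(t)\,r^d,\qquad \mathrm{Re}\,d\ge1,\qquad
\sum_d\,\sup_{t'\le t}|v_{i,d}(t')|\,R^{|d|}<\infty\quad\mbox{for all }R\,.
\label{eq:vd}
\end{equation}
For the diffusion approximation, and for any $w$ with an upper cut on $q$, this is the Taylor series. For the uncut HTL kernel one has
\begin{equation}
\begin{aligned}
v(r)&=\frac{w_0}{2\pi m_D^2}\left[K_0(m_Dr)+\ln\frac{m_Dr}{2}+\gamma_E\right]\\
&=\frac{w_0}{2\pi m_D^2}\sum_{j\ge1}\frac{(m_Dr/2)^{2j}}{(j!)^2}\left[H_j-\gamma_E-\ln\frac{m_Dr}{2}\right],
\end{aligned}
\end{equation}
with $H_j$ the harmonic numbers. Since $\ln y=\oint_{|\delta|=1}d\delta\,y^\delta/(2\pi i\,\delta^2)$, this also has the form (\ref{eq:vd}), once the sum over $d$ includes integrals over the circles $d=2j+\delta$.

Introduce the matrices
\begin{equation}
\begin{gathered}
\Psi_{1/2}(\nu,t)=\frac{\gamma(t)}{\sqrt p}\,\Phi(\nu),\qquad
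\Psi_d(\nu,t)=\mathrm{diag}\big(v_{i,d}(t)\big)\,r^d\quad(\mathrm{Re}\,d\ge1),\\
\Phi_{ij}(\nu)=\int_0^{1-\epsilon}dz\,z\Big[\delta_{ij}\sum_l\cK_{li}(z)-z^\nu\,\cK_{ij}(z)\Big].
\end{gathered}
\end{equation}
For $\mathrm{Re}\,\nu\ge1$, all $p>0$, all $r$ and $t$, and $\epsilon\ge0$, the solution reads
\begin{equation}
Q=\sum_{N=0}^\infty(-1)^N\sum_{d_1,\dots,d_N}\ \int\limits_{0<t_1<\dots<t_N<t}d^Nt\ \
\Psi_{d_N}(\nu_{N-1},t_N)\cdots\Psi_{d_2}(\nu_1,t_2)\,\Psi_{d_1}(\nu,t_1)\,,
\label{eq:series}
\end{equation}
where $\nu_l=\nu+d_1+\dots+d_l$. In a static medium the time integral is $t^N/N!$. The nested integrals over $z$ and $\qq$ of the iterative solution~\cite{KPS,Blanco2} are all performed, and the cutoffs on soft branchings and soft kicks are not needed.

To prove Eq.~(\ref{eq:series}), take first $\epsilon>0$. The right-hand side of Eq.~(\ref{eq:F}) is then a bounded operator on bounded functions of $p\ge p_0$, for any $p_0>0$, so the solution is its time-ordered exponential. This operator maps $p^{-\nu}$ to $-\sum_d\Psi_d\,p^{-\nu}$. At fixed $b$ one has $\Psi_d\propto p^{-d}$, so each term is again a power of $p$, and iteration gives Eq.~(\ref{eq:series}).

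It remains to remove the cutoff. All the $\nu_l$ lie in the half-plane $\mathrm{Re}\,\nu\ge1$, where $|1-z^\nu|\le\min\{2,|\nu|(1-z)\}$. Together with Eq.~(\ref{eq:Kbound}) this gives $\|\Psi_d(\nu,t')\|\le\psi_d\,|\nu|^{1/2}$, with $\psi_d$ independent of $\nu$, $t'$ and $\epsilon$. By Eq.~(\ref{eq:vd}) the sum $\Lambda=\sum_d\psi_d\,e^{|d|/2}$ is finite. Now apply $y^{N/2}\le\sqrt{N!}\,e^{y/2}$ to $y=|\nu|+\sum_l|d_l|$. The result is
\begin{equation}
\big\|\mbox{$N$-th term of Eq.~(\ref{eq:series})}\big\|\le e^{|\nu|/2}\,\frac{(\Lambda t)^N}{\sqrt{N!}}\,.
\end{equation}
The series thus converges absolutely and uniformly in $\epsilon$, and the limit $\epsilon\to0$ can be taken term by term. For one species, a static medium and $r=0$, it reduces to a power series of the type given by Bertoin and Gnedin for fragmentation processes~\cite{BG}.

The momentum transfer during branching of Refs.~\cite{Blanco1,Blanco2} is included in the same way. Its Fourier transform multiplies the gain term of Eq.~(\ref{eq:F}) by $e^{-\rho}(\cos\rho-\sin\rho)$. Here $\rho=k_{\rm br}^2r^2/4$ equals $b^2p^{-3/2}\sqrt{1-z}$ times a bounded function of $z$. The power $\rho^m$ adds a matrix with $d=(1+3m)/2$ and norm at most $C^m/m!$ at fixed $\epsilon$, so Eq.~(\ref{eq:series}) still holds. In this case $\epsilon$ must be kept, because the $m=1$ matrix grows like $\ln(1/\epsilon)$. This is the logarithmic radiative correction to $\hat q$ discussed in Ref.~\cite{BDIM}. From now on the branching is collinear.

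\section{Closed-form transverse momentum moments}

Here I sum the series for gluons in a static medium with $f=1$, the setting of Eq.~(\ref{eq:bim}). It is convenient to use
\begin{equation}
T=2\sqrt\pi\,\gamma\,t,\qquad \omega=E-p,\qquad \lambda=-\frac{b^2}{4},\qquad
\mu_m=\frac{\hat q_m}{2\sqrt\pi\,\gamma\,(m!)^2}\,.
\end{equation}
The expansion of the Bessel function $J_0(kr)$ in the Fourier transform relates the moments to the Taylor coefficients of $G$,
\begin{equation}
G=\sum_{n\ge0}\lambda^nM_n\,,\qquad \langle k^{2n}\rangle=(n!)^2\,p^{2n}\,\frac{M_n}{M_0}\,.
\label{eq:moments}
\end{equation}
The $M_n$ are built from the three functions
\begin{equation}
h=\frac{e^{-T^2/4\omega}}{\sqrt{\pi\omega}}\,,\qquad
Z_\pm=\frac{e^{-T^2/4\omega}}{\sqrt{pE}}\,\cE(y_\pm)\,,\qquad
y_\pm=\frac{T}{2\sqrt\omega}\left(\frac pE\right)^{\pm1/2},
\label{eq:hZ}
\end{equation}
and from a sequence of polynomials. To define the latter, set
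\begin{equation}
\cV(s)=\sum_{m\ge1}\lambda^m\mu_m\,\frac{s^{2m-1}}{(2m-1)!}
\end{equation}
and determine $u=\sum_{n\ge1}\lambda^nu_n$ order by order from
\begin{equation}
(\xi-\eta)\,u(\xi,\eta)=\cV(\xi^2-\eta^2)+\int_\eta^\xi 2y\,dy\ \cV(\xi^2-y^2)\,u(y,\eta)\,.
\label{eq:u}
\end{equation}
By induction, the right-hand side at order $\lambda^n$ is a polynomial which vanishes at $\xi=\eta$. Hence every $u_n$ is a polynomial. Next define
\begin{equation}
\alpha(\xi,\eta)=\sum_{n\ge1}\lambda^n\alpha_n=u(\xi,\eta)-\int_\eta^\infty 2y\,dy\ u(\xi,y)\,u(\eta,y)\,e^{-T(y-\eta)}\,.
\label{eq:alpha}
\end{equation}
Each $\alpha_n$ is a polynomial in $\xi$, $\eta$ and $1/T$. Its parts even and odd in $\xi$ define polynomials $A_n$ and $B_n$ through
\begin{equation}
\eta\,\alpha_n(\xi,\eta)=A_n(\xi^2,\eta)+\frac1\xi\,B_n(\xi^2,\eta)\,.
\label{eq:AB}
\end{equation}
The result, for $0<p<E$ and $T>0$, is $M_0=-\partial_Th$, which is Eq.~(\ref{eq:bim}), and for every $n\ge1$
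\begin{equation}
\boxed{\begin{aligned}
M_n={}&A_n(-\partial_p,-\partial_T)\,\frac hp+B_n(-\partial_p,-\partial_T)\,Z_+\\
&-A_n(\partial_E,-\partial_T)\,\frac hE-B_n(\partial_E,-\partial_T)\,Z_-\,.
\end{aligned}}
\label{eq:main}
\end{equation}
The powers of $1/T$ in $A_n$ and $B_n$ stand to the left of the derivatives. Since $\cE'(y)=2y\,\cE(y)-2/\sqrt\pi$, every moment is a linear combination of $1$, $\cE(y_+)$ and $\cE(y_-)$ with algebraic coefficients.

I now derive Eq.~(\ref{eq:main}). By Eq.~(\ref{eq:fk}), $\langle k^{2n}\rangle$ is a polynomial in $\hat q_1,\dots,\hat q_n$ whose coefficients do not depend on $w$. It is therefore enough to treat an entire function $v$, for which $F$ is entire in $\lambda$, and to work at a fixed order in $\lambda$. I take $\nu\ge1$ real.

The first step is a Laplace transform, as in the $\kk$-integrated problem~\cite{BIM}. For $f=1$ the Euler beta integral gives $\Phi(\nu)=2\sqrt\pi\,\Gamma(\nu+\frac12)/\Gamma(\nu)$. Write
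\begin{equation}
F(p)=\int_0^\infty ds\,e^{-sp}\,g(s)\,,
\end{equation}
so that $p^{-\nu}$ corresponds to $g=s^{\nu-1}/\Gamma(\nu)$. In the time variable $T$, the branching term multiplies $g$ by $-\xi$, where $\xi=\sqrt s$. The collision term multiplies $F$ by $\sum_m\lambda^m\mu_m\,p^{-2m}$, which is the convolution of $g$ with $\cV$. Thus the series (\ref{eq:series}) for $F$ is the Laplace transform of
\begin{equation}
e^{-TH}g\,,\qquad (Hg)(s)=\xi\,g(s)-\int_0^sds_0\,\cV(s-s_0)\,g(s_0)\,.
\end{equation}
Summation and Laplace integration can be interchanged, because at fixed order in $\lambda$ the absolute series is bounded by a polynomial times $e^{T\sqrt s}$.

The second step is to diagonalize $H$ by a similarity transformation, in the manner of Friedrichs~\cite{Friedrichs}. With $\eta=\sqrt{s_0}$, define
\begin{equation}
\begin{aligned}
(Ug)(s)&=g(s)+\int_0^sds_0\,u(\xi,\eta)\,g(s_0)\,,\\
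(\bar Ug)(s)&=g(s)-\int_0^sds_0\,u(\eta,\xi)\,g(s_0)\,.
\end{aligned}
\end{equation}
Eq.~(\ref{eq:u}) is the kernel of the identity $HU=U\xi$. Exchanging $\xi$ and $\eta$ in Eq.~(\ref{eq:u}), and using that $\cV$ is odd, gives
\begin{equation}
(\xi-\eta)\,u(\eta,\xi)=\cV(\xi^2-\eta^2)-\int_\eta^\xi2y\,dy\ u(y,\xi)\,\cV(y^2-\eta^2)\,,
\end{equation}
which is the kernel of $\bar UH=\xi\bar U$. It follows that $\bar UU-1$ commutes with $\xi$. Its kernel is a polynomial at each order in $\lambda$ and vanishes when multiplied by $\xi-\eta$, so it is zero. Therefore $\bar U=U^{-1}$ and $e^{-TH}=Ue^{-T\xi}\bar U$. Apart from the diagonal term $\delta(s-s_0)\,e^{-T\xi}$, the kernel of this product for $s>s_0$ is
\begin{equation}
\begin{gathered}
u(\xi,\eta)\,e^{-T\eta}-u(\eta,\xi)\,e^{-T\xi}-\int_\eta^\xi2y\,dy\ u(\xi,y)\,u(\eta,y)\,e^{-Ty}\\
=\alpha(\xi,\eta)\,e^{-T\eta}-\alpha(\eta,\xi)\,e^{-T\xi}\,,
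\end{gathered}
\label{eq:kernel}
\end{equation}
where I used $\int_\eta^\xi=\int_\eta^\infty-\int_\xi^\infty$.

The last step is to return to the energy variables. The kernel $\theta(s-s_0)$ divides $F$ by $p$. Moreover
\begin{equation}
\int_0^\infty d\omega\,e^{-s\omega}\,h=\frac{e^{-T\xi}}{\xi}\,,
\end{equation}
so multiplication of $g$ by $e^{-T\xi}/\xi$ acts as $F(p)\to\int_p^\infty dE\,h\,F(E)$. This holds also at $T=0$, and its $T$ derivative gives $M_0=-\partial_Th$. Composing these positive operators, one finds the following kernels $G(p,E)$ for the four basic structures, each multiplied by $\theta(s-s_0)$:
\begin{equation}
\begin{aligned}
\frac{e^{-T\eta}}{\eta}&\to\frac hp\,,&\qquad
\frac{e^{-T\eta}}{\xi\eta}&\to\frac1\pi\int_0^\omega\frac{d\omega'\,e^{-T^2/4\omega'}}{\sqrt{\omega'(\omega-\omega')}\,(E-\omega')}=Z_+\,,\\
\frac{e^{-T\xi}}{\xi}&\to\frac hE\,,&\qquad
\frac{e^{-T\xi}}{\xi\eta}&\to\frac1\pi\int_0^\omega\frac{d\omega'\,e^{-T^2/4\omega'}}{\sqrt{\omega'(\omega-\omega')}\,(p+\omega')}=Z_-\,.
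\end{aligned}
\label{eq:dict}
\end{equation}
Both integrals follow from the substitution $\omega'=\omega/(1+y)$ and
\begin{equation}
\int_0^\infty\frac{dy}{\sqrt y}\,\frac{e^{-\zeta^2y}}{y+c}=\frac{\pi}{\sqrt c}\,\cE(\zeta\sqrt c)\,.
\end{equation}
An extra factor $\eta$ in the first line of Eq.~(\ref{eq:dict}), or $\xi$ in the second, is produced by $-\partial_T$. A factor $\xi^2$ is produced by $-\partial_p$. A factor $\eta^2$ acts as $-\partial_E$ on $F_0$, hence as $+\partial_E$ on the kernel. There are no boundary terms, since for $T>0$ the kernels vanish at $E=p$ with all their derivatives, and decay at large $E$. Inserting Eq.~(\ref{eq:AB}) into Eq.~(\ref{eq:kernel}) shows that the two sides of Eq.~(\ref{eq:main}) have the same integral against $E^{-\nu}$ for all $\nu\ge1$. They are therefore equal, which completes the derivation.

The two lowest orders are short enough to display. For $\mu_1=1$ and $\mu_2=0$, Eqs.~(\ref{eq:u}) and (\ref{eq:alpha}) give $\alpha_1=u_1=\xi+\eta$ and
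\begin{equation}
\begin{aligned}
u_2&=\frac1{30}\left(8\xi^4+23\xi^3\eta+23\xi^2\eta^2-27\xi\eta^3-27\eta^4\right),\\
\alpha_2&=u_2-\frac{4\eta^2(\xi+\eta)}{T}-\frac{6\xi\eta+10\eta^2}{T^2}-\frac{4\xi+16\eta}{T^3}-\frac{12}{T^4}\,.
\end{aligned}
\end{equation}
Let $X=1/p$, $Y=1/E$, $\Delta=X-Y$ and $W_\pm=\frac{\sqrt\pi}{2}\,\Delta^{3/2}\,\cE(y_\pm)$. The basic derivatives are
\begin{equation}
\begin{aligned}
\partial_p\partial_TZ_+&=M_0\left[\frac{T}{2\omega p}-\frac{1}{ET}+W_+\right],\\
-\partial_E\partial_TZ_-&=M_0\left[\frac{T}{2\omega E}-\frac{1}{pT}+W_-\right].
\end{aligned}
\end{equation}
Carrying out the remaining differentiations, one obtains for the ratios $m_n=M_n/M_0$
\begin{equation}
\begin{aligned}
m_1={}&TXY+W_+-W_-\,,\\
m_2={}&\frac{T^2X^2Y^2}{2}+\frac{9}{80}\,T^2\Delta^2(X^2+Y^2)+\frac{79}{120}\,\Delta^3-\frac{\Delta^2}{T^2}\\
&+\beta(X,Y)\,W_+-\beta(-Y,-X)\,W_-\,,\\
\beta(X,Y)={}&\frac{2}{T^3}+\frac{33Y-23X}{20\,T}+\frac{(23X+14Y)\,YT}{40}-\frac{9\,Y^3T^3}{80}\,.
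\end{aligned}
\label{eq:m12}
\end{equation}
A nonzero $\mu_2$ adds $\mu_2(\xi+\eta)(\xi^2-\eta^2)^2/6$ to $\alpha_2$. The factor $\xi^2-\eta^2$ acts as $-(\partial_p+\partial_E)$, which annihilates $M_0$. For a general collision kernel this gives
\begin{equation}
\langle k^2\rangle=\mu_1\,p^2\,m_1\,,\qquad
\langle k^4\rangle=4p^4\left[\mu_1^2\,m_2+\frac{\mu_2}{6}\,(\partial_p+\partial_E)^2m_1\right].
\label{eq:k2k4}
\end{equation}
The first of these formulas is Eq.~(\ref{eq:ell}).

Two limits provide checks. For $T\to0$ all poles in Eq.~(\ref{eq:m12}) cancel, and one is left with
\begin{equation}
m_1\simeq\frac T2\,(X^2+Y^2)\,,\qquad m_2\simeq\frac{T^2}{6}\,(X^4+X^2Y^2+Y^4)\,.
\end{equation}
The same values follow from Eq.~(\ref{eq:fk}) with one branching at a uniformly distributed time. For $x\to0$ one finds $m_1\simeq\frac{\sqrt\pi}{2}X^{3/2}$ and $m_2\simeq\frac{8}{15}X^3$. The corresponding lengths, $\ell\simeq(1+x^2)\,t/2$ and $\ell\simeq t^*\sqrt x/4$, are those of Refs.~\cite{BMT,BFM}.

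The second value was also quoted in Ref.~\cite{BMT} as the limit of a large medium. Eq.~(\ref{eq:ell}) shows that it is a plateau, valid for $\sqrt x\ll\tau\ll1/\sqrt x$. At fixed $x$ and late times $\ell=xt+O(1/t)$, so the exponentially rare gluons which survive continue to broaden.

\section{Non-Gaussian broadening and dijet decorrelations}

The moments can now be turned into the distribution itself. In the diffusion approximation, with $\chi=k^2/(\hat q_1t)$ and $L_n$ the Laguerre polynomials, it is
\begin{equation}
D(x,\kk,t)=D(x,t)\,\frac{e^{-\chi}}{\pi\hat q_1t}\sum_{n=0}^\infty c_n\,L_n(\chi)\,,\qquad
c_n=\sum_{j=0}^n(-1)^j\binom nj\frac{\langle k^{2j}\rangle}{j!\,(\hat q_1t)^j}\,.
\label{eq:laguerre}
\end{equation}
The term $n=0$ is the factorized Gaussian ansatz used in Ref.~\cite{Blanco2}. For $f=1$, Eq.~(\ref{eq:main}) gives every correction to it in closed form.

The derivation uses the fact, noticed in Ref.~\cite{KPS}, that the solution is a superposition of Gaussians. For a given history, Eq.~(\ref{eq:fk}) describes a Gaussian with mean square $\hat q_1\int_0^t dt'a^2\equiv(1-y)\,\hat q_1t$, where $0\le y\le1-x^2$. Its shape has the expansion
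\begin{equation}
\frac{e^{-\chi/(1-y)}}{1-y}=e^{-\chi}\sum_{n=0}^\infty y^nL_n(\chi)\,.
\end{equation}
Averaging over histories, with $\langle k^{2j}\rangle=j!\,(\hat q_1t)^j\langle(1-y)^j\rangle$, gives Eq.~(\ref{eq:laguerre}) and shows that $0\le c_n=\langle y^n\rangle\le(1-x^2)^n$. Because $|L_n(\chi)|\le e^{\chi/2}$, the terms with $n>N$ contribute at most $e^{\chi/2}(1-x^2)^{N+1}/x^2$ to the sum. The expansion of $D$ therefore converges uniformly in $\kk$ for every $x>0$.

A simple measure of the departure from a Gaussian is $\langle k^4\rangle/\langle k^2\rangle^2$, whose Gaussian value is $2$. In the diffusion approximation with $f=1$ it is exactly $4m_2/m_1^2$, with the limits
\begin{equation}
\frac{8\,(1+x^2+x^4)}{3\,(1+x^2)^2}\quad(\tau\to0)\,,\qquad
\frac{128}{15\pi}\quad(x\to0)\,,\qquad
2\quad(\tau\to\infty)\,.
\end{equation}

Beyond the diffusion approximation the moments still fix the solution if the kicks are cut at some $q_{\max}$, since Eq.~(\ref{eq:fk}) is then entire in $r$. For an uncut kernel with $w\simeq w_0/q^4$, such as the HTL one, they diverge. The effective length then controls the tail instead. In a static medium, at fixed $x$ and $t$,
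\begin{equation}
\mathrm{Prob}\left(|\kk|>\kappa\right)=\frac{w_0\,\ell(x,t)}{4\pi\kappa^2}\,\big(1+o(1)\big)\,,\qquad\kappa\to\infty\,.
\label{eq:tail}
\end{equation}
The power law was identified in Ref.~\cite{BFM}. Eq.~(\ref{eq:ell}) supplies its coefficient for $f=1$ at all $x$ and $t$.

Eq.~(\ref{eq:tail}) follows from the usual single-large-jump argument. Call a kick hard if $|\qq|>\kappa^{2/3}$. Two or more hard kicks occur with probability $O(\kappa^{-8/3})$. The contribution of the soft kicks to Eq.~(\ref{eq:kicks}) has a fourth moment $O(\kappa^{4/3})$, so by Markov's inequality it exceeds $\kappa^{9/10}$ with probability $o(\kappa^{-2})$. What remains is one hard kick with $a(t')|\qq|>\kappa\,(1+o(1))$. Its probability is asymptotic to $\int_0^tdt'\,w_0\,a^2/(4\pi\kappa^2)$. All estimates are uniform in the history because $x\le a\le1$, and averaging gives Eq.~(\ref{eq:tail}).

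One can also determine in which direction branching changes the width. Let $\kk_0=\sum_l\qq_l$ be the momentum of a gluon which crosses the same medium without branching. Then, for every convex function $\varphi\ge0$,
\begin{equation}
\big\langle\varphi(x\kk_0)\big\rangle\le\big\langle\varphi(\kk)\big\rangle\le\big\langle\varphi(\kk_0)\big\rangle\,.
\label{eq:order}
\end{equation}
This holds for the gluon cascade with the complete kernel, for any $w$, and in a time-dependent medium.

The inequality is an application of the contraction principle for symmetric random sums~\cite{LT}. Fix the history and the times of the kicks. The average of $\varphi(\sum_la_l\qq_l)$ over the kicks is convex in each $a_l$. It is also even in $a_l$, because $\qq_l$ and $-\qq_l$ are equally likely. It is therefore non-decreasing for $a_l\ge0$, and Eq.~(\ref{eq:order}) follows from $x\le a_l\le1$. If there are infinitely many soft kicks, first drop those below $q_{\min}$. The truncated averages are bounded by the full ones by Jensen's inequality, and then converge to them by Fatou's lemma. In the diffusion approximation the argument is applied to a single Gaussian kick.

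Finally, consider dijets. In the factorization of Ref.~\cite{vH} the two gluons evolve independently after the hard process. To first order in the deflection angles, their azimuthal separation is
\begin{equation}
\Delta\phi=\Delta\phi_0+\frac{\kk_1\cdot{\mathbf n}_1}{p_{1T}}-\frac{\kk_2\cdot{\mathbf n}_2}{p_{2T}}\,.
\end{equation}
Here $\Delta\phi_0$ is the vacuum value, ${\mathbf n}_j$ is the azimuthal unit vector of jet $j$, and $p_{jT}$ is its final momentum transverse to the beam. At fixed initial and final jet energies, and for any vacuum distribution,
\begin{equation}
\langle\cos n\Delta\phi\rangle=\langle\cos n\Delta\phi_0\rangle\prod_{j=1,2}\frac{\tilde D(x_j,n/p_{jT},t)}{D(x_j,t)}\,.
\end{equation}
When the moments are finite, the medium adds to the variance and to the fourth cumulant of $\Delta\phi$, respectively,
\begin{equation}
\sum_{j=1,2}\frac{\langle k_j^2\rangle}{2p_{jT}^2}\qquad\mbox{and}\qquad
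\frac38\sum_{j=1,2}\frac{\langle k_j^4\rangle-2\langle k_j^2\rangle^2}{p_{jT}^4}\,.
\end{equation}
For $f=1$ both are given by Eq.~(\ref{eq:k2k4}).

Applying Eq.~(\ref{eq:order}) to each jet in turn bounds every convex measure of decorrelation, such as $\langle|\pi-\Delta\phi|\rangle$. The upper bound is its value for jets with the same energy loss and with momenta $\kk_0$, and the lower bound is its value for momenta $x_j\kk_0$. In particular, a collision kernel with $\hat q_1=\hat q$ gives a mean square decorrelation no larger than that of a Gaussian model with $\langle k^2\rangle=\hat qt$. In this sense the excess decorrelation reported in Refs.~\cite{vH,Kutak} comes from the collision kernel. Collinear branching makes the shape non-Gaussian, but it reduces the width.

The closed forms (\ref{eq:ell}) and (\ref{eq:main}) are limited to the static gluon cascade with $f=1$. For the complete kernels the solution is the series (\ref{eq:series}), which I have not summed. No numerical evaluation or comparison with data has been made.

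\end{document}
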